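\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate,url}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{THEOREM A}
\newtheorem*{thmB}{THEOREM B}
\newtheorem*{thmC}{THEOREM C}
\numberwithin{equation}{section}

\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\PSU}{\operatorname{PSU}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\cores}{\operatorname{cor}}
\newcommand{\bl}{\operatorname{bl}}
\newcommand{\ch}{\mathcal{C}}
\newcommand{\XC}{\mathcal{X}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathbf{O}}
\newcommand{\NB}{\mathbf{N}}
\newcommand{\CB}{\mathbf{C}}
\newcommand{\ZB}{\mathbf{Z}}

\begin{document}

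\title[Alternating sums beyond $\pi$-separable groups]{Alternating sums over $\pi$-subgroups beyond $\pi$-separable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Navarro and Sambale proved a version of Dade's conjecture for a set of primes $\pi$ in $\pi$-separable groups. We show that the projective form of their identity holds in an arbitrary finite group once it holds in the almost simple sections. Using the recent proof of Alperin's weight conjecture, we then establish the identity whenever each composition factor is a $\pi$-group or has an abelian Hall $\pi$-subgroup of prime power order. Without the word ``abelian'' this statement is equivalent to the group-wise form of Dade's projective conjecture, and in that generality we prove its sum over all defects.
\end{abstract}

\maketitle

\section{Introduction}

Dade's conjecture~\cite{D92,D94} counts the irreducible characters of given $p$-defect in a finite group through the stabilizers of chains of $p$-subgroups. G.~R.~Robinson~\cite{R} proved it for $p$-solvable groups (see Rossi~\cite{Ro22} for a stronger form). G.~Navarro and B.~Sambale~\cite{NS} found that in the group-wise conjecture one may replace $p$ by a set of primes $\pi$, provided that the group is $\pi$-separable, and that the resulting identity fails in general. Our aim is to locate this failure, and to prove the identity for many groups which are not $\pi$-separable. (As in \cite{NS}, block versions are not considered.)

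Let $G$ be a finite group and let $\ch(G)$ be the set of chains $C:1=P_0<\ldots<P_n$ of $\pi$-subgroups of $G$. We write $|C|=n$, and $G_C$ for the stabilizer of $C$. Let $M(G)=H^2(G,\CC^\times)$. For $\alpha\in M(G)$ and $H\le G$, let $k_d(H,\alpha)$ be the number of irreducible $\alpha$-projective characters $\chi$ of $H$ with $|H|_\pi=d\chi(1)_\pi$. We call $G$ a \emph{$\pi$-Dade group} if
\begin{equation}\label{dade}
\sum_{C\in\ch(G)}(-1)^{|C|}|G_C|k_d(G_C,\alpha)=0\qquad\text{for all }d>1
\end{equation}
and every $\alpha\in M(G)$. By Clifford theory, this is the same as counting characters over an invariant character of an arbitrary normal subgroup with quotient $G$. The main theorem of \cite{NS} is \eqref{dade} for $\pi$-separable $G$ and $\alpha=1$, and \cite[Theorem~2.4]{NS} extends it to the classes $\alpha$ of $\pi'$-order. The group-wise form of Dade's projective conjecture says that all finite groups are $\{p\}$-Dade groups.

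In our first result the Hall subgroups may be trivial, so that every $\pi$-separable group satisfies the hypothesis.

\begin{thmA}
Suppose that every composition factor of $G$ is a $\pi$-group or has an abelian Hall $\pi$-subgroup of prime power order. Then
\[\sum_{C\in\ch(G)}(-1)^{|C|}|G_C|k_d(G_C,\alpha)=0\]
for all $d>1$ and all $\alpha\in M(G)$.
\end{thmA}

For $\pi=\{p\}$, this is the group-wise projective conjecture for all groups whose composition factors have abelian Sylow $p$-subgroups. The Sylow subgroups of $G$ itself are unrestricted. It would not be enough to assume abelian Sylow $p$-subgroups for each $p\in\pi$. For $G=\PSL_2(13)$, $\pi=\{7,13\}$, $\alpha=1$ and $d=91$, only the trivial chain contributes, and the sum is positive.

Theorem~A rests on a reduction which is valid for all finite groups. Let $\mu$ be the M\"obius function of the subgroup lattice. Let $\XC=\XC_\pi$ be the class of finite groups $H$ such that $H/\OO_\pi(H)$ is abelian and can be generated by two elements.

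\begin{thmB}
The following are equivalent for a finite group $G$.
\begin{enumerate}[\upshape(i)]
\item Every almost simple section of $G$ whose socle is neither a $\pi$-group nor a $\pi'$-group is a $\pi$-Dade group.
\item Every section of $G$ is a $\pi$-Dade group.
\item For every section $H\notin\XC$ of $G$, all $d\ge1$ and all $\alpha\in M(H)$,
\[\sum_{K\le H}\mu(K,H)|K|k_d(K,\alpha)=0.\]
\end{enumerate}
\end{thmB}

This appears to be new even for $\pi=\{p\}$. Minimal counterexamples to the projective conjecture were studied by Eaton--Robinson~\cite{ER}. The reductions of Sp\"ath~\cite{Sp} and Rossi~\cite{Ro24} include blocks, but they assume the Character Triple Conjecture for quasisimple groups. In Theorem~B nothing is assumed beyond the numerical identity itself. M\"obius inversion was applied to Alperin's conjecture by Th\'evenaz~\cite{Th} and Barker~\cite{B}.

\medskip

We have not been able to remove the word ``abelian'' from Theorem~A. For $\pi=\{p\}$ that would be the group-wise projective conjecture, which remains open. Our last result shows that there is no further obstacle for general $\pi$, and that the sum over all $d$ is as predicted. Let $k(H,\alpha)=\sum_dk_d(H,\alpha)$.

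\begin{thmC}
Suppose that every composition factor of $G$ is a $\pi$-group or has order divisible by at most one prime in $\pi$.
\begin{enumerate}[\upshape(a)]
\item For every $\alpha\in M(G)$,
\[\sum_{C\in\ch(G)}(-1)^{|C|}\frac{|G_C|}{|G|}k(G_C,\alpha)=k_1(G,\alpha).\]
\item If the almost simple sections of $G$ are $\{p\}$-Dade groups for all $p\in\pi$, then $G$ is a $\pi$-Dade group.
\end{enumerate}
\end{thmC}

For $\alpha=1$ the sum in (a) is the number $\mu_\pi(G)$, whose meaning outside $\pi$-separable groups is asked for in \cite{NS}.

Theorem~B does not use the classification of finite simple groups, while Theorems~A and~C do. Theorems~A and~C(a) also use the blockwise Alperin weight conjecture, proved for all finite groups in the recent preprint~\cite{O}. It enters only through Lemma~\ref{weights}.

\section{Proofs}

All groups are finite unless stated otherwise. Cocycles are normalized, and we use one symbol for a cocycle, its class, and its restrictions and inflations. We identify $H_2(G)=H_2(G,\ZZ)$ with $\operatorname{Hom}(M(G),\CC^\times)$. Commuting elements $x,y\in G$ define $x\wedge y\in H_2(G)$ by $\alpha\mapsto\alpha(x,y)/\alpha(y,x)$. Let $\Irr(H,\alpha)$ be the set of irreducible characters of the twisted group algebra $\CC_\alpha H$, and put $d(\chi)=(|H|/\chi(1))_\pi$ for $\chi\in\Irr(H,\alpha)$. If $\chi$ lies over an irreducible character $\theta$ of a normal subgroup, then $d(\theta)$ divides $d(\chi)$. In particular, $k_1(H,\alpha)=0$ whenever $\OO_\pi(H)>1$.

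We record defects in Dirichlet polynomials $f=\sum_d a_dd^s$. These form an integral domain, on which the value $f(0)$ and the constant term $f^\circ=a_1$ are ring homomorphisms. Define
\[\zeta(G,\alpha)=|G|\sum_{\chi\in\Irr(G,\alpha)}d(\chi)^s,\qquad
\varphi(G,\alpha)=\sum_{H\le G}\mu(H,G)\zeta(H,\alpha),\]
so that $\zeta(G,\alpha)=\sum_{H\le G}\varphi(H,\alpha)$. We say that $G$ is \emph{null} if $\varphi(G,\alpha)=0$ for all $\alpha\in M(G)$. We say that $G$ is \emph{critical} if $G$ is neither null nor in $\XC$, while every proper section of $G$ is null or in $\XC$. Thus Theorem~B(iii) states that no section of $G$ is critical. The class $\XC$ is closed under sections.

The first lemma is a form of Weisner's theorem.

\begin{lem}\label{weisner}
Let $T<G$, and let $f$ be a function from the subgroups of $G$ to an abelian group such that $f(H)$ depends only on $H\cap T$. Then $\sum_{H\le G}\mu(H,G)f(H)=0$.
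\end{lem}

\begin{proof}
Let $g(K)=\sum_{H\le K}\mu(H,K)f(H)$ if $K\le T$, and $g(K)=0$ otherwise. Then $f(H)=f(H\cap T)=\sum_{K\le H}g(K)$ for all $H\le G$. By M\"obius inversion, the sum in question is $g(G)=0$.
\end{proof}

\begin{lem}\label{basic}
Let $\alpha\in M(G)$.
\begin{enumerate}[\upshape(a)]
\item We have $\varphi(G,\alpha)(0)=\sum(x\wedge y)(\alpha)$, where $(x,y)$ runs over the commuting pairs which generate $G$.
\item If no section of $G$ is critical, then $G$ is a $\pi$-Dade group.
\item If $G$ is critical, $\OO_\pi(G)=1$ and \eqref{dade} holds for $\alpha$, then $\varphi(G,\alpha)=0$.
\end{enumerate}
\end{lem}

\begin{proof}
Recall that $k(H,\alpha)$ is the number of classes of elements $x\in H$ for which the linear character $y\mapsto(x\wedge y)(\alpha)$ of $\CB_H(x)$ is trivial. Hence $\zeta(H,\alpha)(0)$ is the sum of $(x\wedge y)(\alpha)$ over all commuting pairs in $H$. This gives (a).

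Let $m(H)$ be the sum of $(-1)^{|C|}$ over the chains $C\in\ch(G)$ fixed by $H$. Then
\begin{equation}\label{marks}
\sum_{C\in\ch(G)}(-1)^{|C|}\zeta(G_C,\alpha)=\sum_{H\le G}m(H)\varphi(H,\alpha),
\end{equation}
and \eqref{dade} says that this polynomial is constant. If $R=\OO_\pi(H)>1$, then $m(H)=0$ by the usual cancellation (compare \cite[Lemma~2.1]{NS}). Indeed, in a chain fixed by $H$ let $P_i$ be the last term not containing $R$. Deleting $RP_i$ if it is a term, and inserting it otherwise, is an involution which reverses the sign.

If $H\in\XC$ and $\OO_\pi(H)=1$, then $H$ is a $\pi'$-group and $\varphi(H,\alpha)$ is constant. So every subgroup which is null or in $\XC$ contributes a constant to \eqref{marks}. This proves (b). In (c) we have $m(G)=1$, and we conclude that $\varphi(G,\alpha)$ is constant. It vanishes by (a), because $G\notin\XC$.
\end{proof}

Next let $N\unlhd G$, $Y=G/N$ and $\alpha\in M(G)$. A \emph{supplement} is a subgroup $L$ with $LN=G$, and we identify $L/(L\cap N)$ with $Y$. Let $\theta\in\Irr(L\cap N,\alpha)$ be $L$-invariant. By Clifford theory, there is a cocycle $\beta_\theta$ of $Y$, unique up to coboundaries, such that $\theta$ extends to a projective character of $L$ with factor set $\alpha\beta_\theta^{-1}$. For $L\cap N\le H\le L$, multiplication by this extension is a bijection from $\Irr(HN/N,\beta_\theta)$ onto the set of characters in $\Irr(H,\alpha)$ over $\theta$. It multiplies $d$ by $d(\theta)$. If we replace $\alpha$ by $\alpha\gamma$ with $\gamma\in M(Y)$, then $\beta_\theta$ becomes $\beta_\theta\gamma$. For $\xi\in H_2(Y)$ we put
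\begin{align*}
F_\xi(L,\alpha)&=|L\cap N|\sum_\theta\xi(\beta_\theta)d(\theta)^s,\\
\nu_\xi(L,\alpha)&=\sum_{K\le L,\ KN=G}\mu(K,L)F_\xi(K,\alpha),\\
\varphi_\xi(Y)&=\sum_{\gamma\in M(Y)}\xi(\gamma)^{-1}\varphi(Y,\gamma),
\end{align*}
where $\theta$ runs over the $L$-invariant characters in $\Irr(L\cap N,\alpha)$. Thus $F_\xi(L,\alpha)$ is the sum of $\nu_\xi(K,\alpha)$ over the supplements $K\le L$. By Lemma~\ref{basic}(a),
\begin{equation}\label{torus}
\varphi_\xi(Y)(0)=|M(Y)|\cdot|\{(x,y):xy=yx,\ \langle x,y\rangle=Y,\ x\wedge y=\xi\}|.
\end{equation}
We also define $\zeta^*(H,\alpha)$ and $\varphi^*(H,\alpha)$ for $H\le G$ in the same way as $\zeta$ and $\varphi$, but with $d(\chi)$ replaced by $d(\theta)$, where $\theta\in\Irr(H\cap N,\alpha)$ lies under $\chi$.

The following product formula is modelled on Gasch\"utz's factorization of the Eulerian function~\cite{Ga}.

\begin{pro}\label{product}
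For every supplement $L$ and every $\xi\in H_2(Y)$,
\begin{align}
\sum_{\gamma\in M(Y)}\xi(\gamma)^{-1}\varphi(L,\alpha\gamma)&=\nu_\xi(L,\alpha)\,\varphi_\xi(Y),\label{prod}\\
\sum_{\gamma\in M(Y)}\xi(\gamma)^{-1}\varphi^*(L,\alpha\gamma)&=\nu_\xi(L,\alpha)\,\varphi_\xi(Y)(0).\label{prodstar}
\end{align}
In particular, a group with a null quotient is null.
\end{pro}

\begin{proof}
Let $L_0=L\cap N$. Sorting the subgroups $K\le L$ according to $KL_0$, and inverting on the interval from $L_0$ to $L$, we get
\[\sum_{K\le L,\ KN=G}\varphi(K,\alpha)=\sum_{L_0\le H\le L}\mu(H,L)\zeta(H,\alpha).\]
For $L_0\le H\le L$, the Clifford correspondence gives
\[\zeta(H,\alpha)=\sum_{\theta\in\Irr(L_0,\alpha)}|H_\theta|\sum_{\chi}d(\chi)^s,\]
where $\chi$ runs over the characters in $\Irr(H_\theta,\alpha)$ over $\theta$. The term belonging to $\theta$, like the condition $L_0\le H$, depends only on $H\cap L_\theta$. By Lemma~\ref{weisner}, only the $L$-invariant $\theta$ contribute. Their terms are $|L_0|d(\theta)^s\zeta(H/L_0,\beta_\theta)$. Therefore
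\[\sum_{K\le L,\ KN=G}\varphi(K,\alpha)=|L_0|\sum_{L_\theta=L}d(\theta)^s\varphi(Y,\beta_\theta).\]
Replace $\alpha$ by $\alpha\gamma$, multiply by $\xi(\gamma)^{-1}$ and sum over $\gamma$. The right side becomes $F_\xi(L,\alpha)\varphi_\xi(Y)$, and M\"obius inversion over the supplements yields \eqref{prod}. For $\zeta^*$ the term of an invariant $\theta$ is $|L_0|d(\theta)^s\zeta(H/L_0,\beta_\theta)(0)$, and the same argument yields \eqref{prodstar}. The last claim follows by summing \eqref{prod} over $\xi$.
\end{proof}

We need to know when $\varphi_\xi(Y)$ can be cancelled. If $A$ is abelian and generated by two elements, then $H_2(A)=A\wedge A$ is cyclic, and its generators are precisely the $x\wedge y$ with $\langle x,y\rangle=A$. For $Y\in\XC$, we call $\xi\in H_2(Y)$ \emph{admissible} if its image $\overline\xi$ generates $H_2(Y/\OO_\pi(Y))$.

\begin{lem}\label{nonzero}
Let $Y\in\XC$ and $\xi\in H_2(Y)$. If $\xi$ is admissible, then the coefficient of $|Y|_\pi^s$ in $\varphi_\xi(Y)$ is positive. Otherwise $\varphi_\xi(Y)=0$.
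\end{lem}

\begin{proof}
Let $Q=\OO_\pi(Y)$ and $A=Y/Q$. We apply \eqref{prod} to $Q\unlhd Y$ and $\overline\xi$, multiply by $\xi(\alpha)^{-1}$, and sum over $\alpha\in M(Y)$. This gives
\[|M(A)|\,\varphi_\xi(Y)=r\,\varphi_{\overline\xi}(A),\qquad r=\sum_{\alpha\in M(Y)}\xi(\alpha)^{-1}\nu_{\overline\xi}(Y,\alpha).\]
Since $A$ is a $\pi'$-group, $\varphi_{\overline\xi}(A)$ is constant. By \eqref{torus}, it is positive if $\xi$ is admissible and zero otherwise. The coefficient of $|Q|^s$ in $r$ is $|Q|\sum\xi(\alpha)^{-1}\overline\xi(\beta_\theta)$, summed over $\alpha$ and the $Y$-invariant $\theta\in\Irr(Q,\alpha)$ of degree $1$. For such $\theta$ the factor set $\alpha\beta_\theta^{-1}$ is a coboundary on $Y$, so each summand is $1$. The pair $(\alpha,\theta)=(1,1_Q)$ shows that the sum is not empty.
\end{proof}

Together with \eqref{prod}, this has the following immediate consequence.

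\begin{cor}\label{cancel}
Suppose that $Y=G/N\in\XC$, and let $\alpha\in M(G)$. If a supplement $L$ is null, then $\nu_\xi(L,\alpha)=0$ for all admissible $\xi$. Conversely, if $\nu_\xi(G,\alpha)=0$ for all admissible $\xi$, then $\varphi(G,\alpha\gamma)=0$ for all $\gamma\in M(Y)$.
\end{cor}

So a numerical hypothesis controls $\nu_\xi$ only for admissible $\xi$. This will be enough, because admissibility passes to sections. Let $Y_1\le Y$, let $\rho:Y_1\to Y_0$ be an epimorphism, and let $\xi\in H_2(Y)$. We denote by $\xi'\in H_2(Y_0)$ the image under $\rho$ of the transfer of $\xi$ to $Y_1$. In terms of corestriction, $\xi'(\beta)=\xi(\cores_{Y_1}^Y\rho^*\beta)$ for $\beta\in M(Y_0)$.

\begin{lem}\label{transfer}
If $Y\in\XC$ and $\xi$ is admissible, then $\xi'$ is admissible.
\end{lem}

\begin{proof}
Let $Q=\OO_\pi(Y)$, $A=Y/Q$ and $A_1=Y_1Q/Q$. Choose an epimorphism $\ZZ^2\to A$ which maps a generator of $H_2(\ZZ^2)\cong\ZZ$ to $\overline\xi$, and let $\Lambda\cong\ZZ^2$ be the preimage of $A_1$. The transfer $H_2(\ZZ^2)\to H_2(\Lambda)$ is an isomorphism. Transfer to a subgroup commutes with factoring out a normal subgroup contained in it. Hence the transfer of $\xi$ to $Y_1Q$ maps to $x\wedge y\in H_2(A_1)$, where $x,y$ are the images of a basis of $\Lambda$. They generate $A_1$.

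Transfer from $Y_1Q$ to $Y_1$, followed by inclusion, is multiplication by the $\pi$-number $|Y_1Q:Y_1|$. Since $H_2(A_1)$ is a $\pi'$-group and $A_1\cong Y_1/\OO_\pi(Y_1)$, the transfer of $\xi$ to $Y_1$ is admissible. Finally, $\rho$ maps generating pairs of $A_1$ to generating pairs of $Y_0/\OO_\pi(Y_0)$.
\end{proof}

Suppose now that $G$ has a unique minimal normal subgroup $N=S_1\times\ldots\times S_n$, where the $S_i\cong S$ are nonabelian simple. Let $G_1=\NB_G(S_1)$, and let $X=G_1/\CB_G(S_1)$, an almost simple group with socle $S$. As usual, we embed $G$ into $X\wr\mathsf S_n$ in such a way that $N=S^n$ and the natural map $\rho:G_1\to X$ is the projection onto the first coordinate. It induces an epimorphism from $Y_1=G_1/N$ onto $X/S$, which we use to define $\xi'$. The handling of supplements in the next proof goes back to Gross--Kov\'acs~\cite{GK}. See \cite{J} for a similar formula for probabilistic zeta functions.

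\begin{lem}\label{wreath}
Let $\alpha\in M(G)$ and $\xi\in H_2(Y)$. Then there are $a\in M(X)$ and $c\in\CC$ such that
\[\sum_L\nu_\xi(L,\alpha)(s)=c\,\nu_{\xi'}(X,a)(ns),\]
where $L$ runs over the supplements to $N$ with $\rho(L\cap G_1)=X$, and the right side is formed with respect to $S\unlhd X$.
\end{lem}

\begin{proof}
Let $U$ be a supplement to $S$ in $X$. Then $G$ acts on $(X/U)^n$, and $N$ is transitive. So the stabilizer $L_U=G\cap(U\wr\mathsf S_n)$ of $(U,\ldots,U)$ is a supplement to $N$, with $L_U\cap N=(U\cap S)^n$. For every supplement $L$, the group $\rho(L\cap G_1)$ supplements $S$. In particular, $\rho(L_U\cap G_1)=U$.

A supplement $L$ permutes the coordinates transitively. Hence it fixes exactly one point with first coordinate $U$ if $\rho(L\cap G_1)\le U$, and no such point otherwise. There are $|X:U|^{n-1}$ points with first coordinate $U$, and their stabilizers are $N$-conjugate to $L_U$. Thus
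\begin{equation}\label{count}
\sum_{\rho(L\cap G_1)\le U}\nu_\xi(L,\alpha)=|X:U|^{n-1}F_\xi(L_U,\alpha).
\end{equation}
If the right side vanishes for all $U$, then M\"obius inversion shows that we may take $c=0$. So assume that for some $U$ there is an $L_U$-invariant $\Theta\in\Irr(L_U\cap N,\alpha)$.

We claim that the restriction of $\alpha$ to $S_1=S$ extends to $X$. The group $G_1$ acts by conjugation on $E=\CC_\alpha S_1$. An element of $\CB_G(S_1)$ multiplies the standard basis by a linear character of $S_1$, and therefore acts trivially. Hence $X$ acts on $E$, and the algebras $\CC_\alpha S_i$ commute with each other. It follows that the restriction of $\Theta$ to $E_0=\CC_\alpha(U\cap S)\subseteq E$ is afforded by a multiple of a simple module $V$, and that $V$ is $U$-invariant. For $u\in U$ there is $t_u\in\GL(V)$, unique up to scalars, with $t_u(ev)={}^ue\,t_u(v)$ for $e\in E_0$ and $v\in V$. The maps $e\otimes v\mapsto{}^ue\otimes t_u(v)$ on $W=E\otimes_{E_0}V$ define a homomorphism $U\to\PGL(W)$. Left multiplication defines a homomorphism $S\to\PGL(W)$. The two agree on $U\cap S$ and are compatible with the action of $U$ on $S$. So they combine to a projective representation of $X=SU$, whose factor set $a$ is the required extension.

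For any cocycle $b$ of $X$, define a cocycle of $X\wr\mathsf S_n$ by
\[b^\otimes\bigl((g_1,\ldots,g_n)\sigma,\,(h_1,\ldots,h_n)\tau\bigr)=\prod_{i=1}^nb(g_i,h_{\sigma^{-1}(i)}).\]
This is the factor set of the $n$-th tensor power of a $b$-projective representation. If $b$ is inflated from $X/S$, then $b^\otimes$ induces a cocycle of $Y$, which represents $\cores_{Y_1}^Y\rho^*b$ by the standard formula for corestriction. The class $\alpha(a^\otimes)^{-1}\in M(G)$ is trivial on $S_1$, hence on each $S_i$. As $S$ is perfect, $M(N)=\prod_iM(S_i)$ and the sequence $M(Y)\to M(G)\to M(N)$ is exact. We may therefore assume that $\alpha=a^\otimes\varepsilon$ for a cocycle $\varepsilon$ of $Y$.

Now let $U$ be arbitrary. The factor $\varepsilon$ does not affect the action of $G$ on $\CC_\alpha N=(\CC_aS)^{\otimes n}$. Since $L_U$ is transitive on the coordinates and $\rho(L_U\cap G_1)=U$, the $L_U$-invariant characters in $\Irr(L_U\cap N,\alpha)$ are the $\theta^{\otimes n}$, where $\theta\in\Irr(U\cap S,a)$ is $U$-invariant. The tensor power of an extension of $\theta$ extends $\theta^{\otimes n}$ with factor set $a^\otimes(\beta_\theta^\otimes)^{-1}$. So $\beta_{\theta^{\otimes n}}=\varepsilon\beta_\theta^\otimes$. Since $d(\theta^{\otimes n})=d(\theta)^n$ and $|X:U|=|S:U\cap S|$, the right side of \eqref{count} equals
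\[\xi(\varepsilon)|S|^{n-1}F_{\xi'}(U,a)(ns).\]
M\"obius inversion over $U$ proves the lemma with $c=\xi(\varepsilon)|S|^{n-1}$.
\end{proof}

We can now describe the critical groups.

\begin{thm}\label{critical}
A critical group $G$ is almost simple. Its socle $N$ is neither a $\pi$-group nor a $\pi'$-group, and $G/N\in\XC$.
\end{thm}

\begin{proof}
By Proposition~\ref{product}, no quotient of $G$ is null. So all proper quotients lie in $\XC$. If $G'$ is a $\pi$-group, then $G/\OO_\pi(G)$ is an abelian $\pi'$-group which cannot be generated by two elements. It is null by Lemma~\ref{basic}(a), a contradiction. Hence $G'$ is not a $\pi$-group, although the derived subgroup of every proper quotient is. Consequently $G$ has a unique minimal normal subgroup $N$, and $N$ is not a $\pi$-group. In particular, $\OO_\pi(G)=1$. Let $Y=G/N$, and let $\xi\in H_2(Y)$ be admissible.

Suppose that $N$ is a $\pi'$-group, so that $G$ is $\pi$-separable. A class $\alpha\in M(G)_{\pi'}$ is realized by a central extension of $G$ by a $\pi'$-group, whose $\pi$-subgroups correspond bijectively to those of $G$. Thus \eqref{dade} holds for $\alpha$ by \cite[Theorem~2.4]{NS}, and $\varphi(G,\alpha)=0$ by Lemma~\ref{basic}(c).

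For every supplement $L$, inflation $M(Y)_\pi\to M(L)_\pi$ is bijective, because $L\cap N$ is a $\pi'$-group. Let $\alpha\in M(G)_{\pi'}$, and let $\theta\in\Irr(L\cap N,\alpha)$ be $L$-invariant. The order of $\alpha\beta_\theta^{-1}\in M(L)$ divides the $\pi'$-number $\theta(1)$, and so $\beta_\theta\in M(Y)_{\pi'}$. Therefore, if $\eta\in H_2(Y)$ agrees with $\xi$ on $M(Y)_{\pi'}$, then $\nu_\eta(G,\alpha)=\nu_\xi(G,\alpha)$. All such $\eta$ are admissible. Summing \eqref{prod} over them, we obtain
\[\nu_\xi(G,\alpha)\sum_\eta\varphi_\eta(Y)=|M(Y)|_\pi\sum_{\gamma\in M(Y)_{\pi'}}\xi(\gamma)^{-1}\varphi(G,\alpha\gamma)=0.\]
The sum on the left is nonzero by Lemma~\ref{nonzero}, so $\nu_\xi(G,\alpha)=0$. Every element of $M(G)$ has the form $\alpha\gamma$ with $\alpha\in M(G)_{\pi'}$ and $\gamma\in M(Y)$. Hence $G$ is null by Corollary~\ref{cancel}, a contradiction.

Thus $N=S^n$, where the simple group $S$ is neither a $\pi$-group nor a $\pi'$-group. Suppose that $n>1$, and apply Lemma~\ref{wreath} to any $\alpha\in M(G)$. The group $X$ and the proper supplements $L$ occurring there are proper sections of $G$ which involve $S$. They are not in $\XC$, so they are null. By Corollary~\ref{cancel} and Lemma~\ref{transfer}, we have $\nu_\xi(L,\alpha)=0$ for these $L$, and $\nu_{\xi'}(X,a)=0$. It follows that $\nu_\xi(G,\alpha)=0$, and again $G$ is null. Therefore $n=1$.
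\end{proof}

\begin{proof}[Proof of Theorem~B]
Assume (i). By Theorem~\ref{critical} and Lemma~\ref{basic}(c), a critical section would be null, which is absurd. So (i) implies (iii). By Lemma~\ref{basic}(b), (iii) implies (ii), and clearly (ii) implies (i).
\end{proof}

From here on we use the classification. If $S$ is a nonabelian simple group, then $\Out(S)$ has a normal subgroup $O$ with cyclic quotient such that every prime divisor of $|O|$ divides $|S|$. For groups of Lie type, $O$ is generated by the diagonal automorphisms and, in the untwisted simply laced types, the graph automorphisms \cite[Theorem~2.5.12]{GLS}. For the remaining groups we take $O=\Out(S)$, of order at most $4$.

\begin{lem}\label{oneprime}
Let $X$ be almost simple with socle $S$ and $Y=X/S\in\XC_\pi$. Suppose that $p$ is the only prime in $\pi$ which divides $|S|$. Then $Y\in\XC_{\{p\}}$, every $\xi\in H_2(Y)$ which is admissible for $\pi$ is admissible for $\{p\}$, and $\nu_\xi(X,\alpha)$ is the same for $\pi$ and for $\{p\}$.
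\end{lem}

\begin{proof}
The $\pi$-group $Y'$ lies in $O$, so it is a $p$-group. For $q\in\pi\setminus\{p\}$, the Sylow $q$-subgroups of $Y$ meet $O$ trivially, so they are cyclic. Hence $Y/\OO_p(Y)$ is the direct product of a copy of $Y/\OO_\pi(Y)$ and a cyclic group of coprime order. This gives the first two claims. The last one holds because $\nu_\xi$ only involves defects of characters of subgroups of $S$.
\end{proof}

We need two deep results on $p$-blocks. A \emph{weight} of $H$ is a pair $(Q,\psi)$, where $Q$ is a $p$-subgroup and $\psi\in\Irr(\NB_H(Q)/Q)$ has defect zero. It belongs to the block $\bl(\psi)^H$. By \cite[Theorem~1.1]{O}, the number $l(B)$ of irreducible Brauer characters of any block $B$ equals the number of conjugacy classes of weights belonging to $B$. By Kessar--Malle~\cite{KM}, all irreducible characters in a block with abelian defect groups have height zero. Part (b) below is a relative form of an argument of Kn\"orr--Robinson~\cite{KR} for abelian defect groups.

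\begin{lem}\label{weights}
Let $\pi=\{p\}$, let $X$ be almost simple with socle $S$, and let $\alpha\in M(X)$ have $p'$-order.
\begin{enumerate}[\upshape(a)]
\item We have $\varphi(X,\alpha)^\circ=0$.
\item If $S$ has abelian Sylow $p$-subgroups, then $\varphi^*(X,\alpha)=0$ with respect to $S\unlhd X$.
\end{enumerate}
\end{lem}

\begin{proof}
Realize $\alpha$ by a central extension $\hat X$ of $X$ by a $p'$-group $Z$ and a character $\lambda\in\Irr(Z)$. Let $\hat S$ be the preimage of $S$. Notice that $\OO_p(\hat X)=1$. In this proof $Z\le H\le\hat X$, and all characters and blocks lie over $\lambda$.

A \emph{triple} $(x,Q,\psi)$ of $H$ consists of a $p$-element $x\in H$ and a weight $(Q,\psi)$ of $\CB_H(x)$. Its stabilizer is $T=\CB_H(x)\cap\NB_H(Q)$. Since $\OO_p(T/Q)=1$, we have $x\in Q$, and so $\CB_H(Q)\le T$. For a block $B$ of $H$, Brauer's formula \cite[Theorem~5.12]{N} gives $k(B)=\sum_x\sum_bl(b)$. Here $x$ runs over representatives of the classes of $p$-elements, and $b$ over the blocks of $\CB_H(x)$ with $b^H=B$. By \cite{O} we obtain
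\begin{equation}\label{triples}
|H|k(B)=\sum_{(x,Q,\psi):\ \bl(\psi)^H=B}|T|.
\end{equation}
Sum this over all $B$. The triples with $Q=1$ account for the characters of defect zero. The contribution of a fixed $p$-subgroup $1<Q\le\hat X$ depends only on $H\cap\NB_{\hat X}(Q)$. By Lemmas~\ref{weisner} and~\ref{basic}(a), $\varphi(X,\alpha)^\circ=\varphi(X,\alpha)(0)=0$. This is (a).

For (b), put $e(B)=|P\cap\hat S|$, where $P$ is a defect group of $B$. By Kn\"orr's theorem \cite[Theorem~9.26]{N}, $P\cap\hat S$ is a defect group of a block of $H\cap\hat S$ covered by $B$. So by \cite{KM}, $d(\theta)=e(B)$ for every $\theta\in\Irr(H\cap\hat S)$ under a character of $B$. We shall twice use the following property of Brauer pairs: if $(R,f)\le(P,f_P)$, then $\operatorname{Br}_{R\CB_P(R)}(f)\ne0$, and so $\CB_P(R)$ lies in a defect group of the block $f$ of $\CB_H(R)$.

First, let $(x,Q,\psi)$ be a triple with $B=\bl(\psi)^H$ and $e(B)>1$. We claim that $Q\cap\hat S>1$. Let $f$ be a block of $\CB_H(Q)$ covered by $\bl(\psi)$. The constituents of $\psi$ on $\CB_H(Q)/\ZB(Q)$ have defect zero, so $f$ has defect group $\ZB(Q)$. Embedding $(Q,f)$ in a maximal $B$-Brauer pair $(P,f_P)$, we get $\CB_P(Q)\le Q$. Hence $1<\ZB(P)\cap\hat S\le Q$.

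Second, let $R$ be a $p$-subgroup of $H\cap\hat S$, and let $b$ be a block of $\NB_H(R)$. We claim that $e(b)=e(b^H)$. A defect group of $b$ lies in one of $b^H$, so $e(b)\le e(b^H)$. Let $f$ be a block of $\CB_H(R)$ covered by $b$, and embed $(R,f)$ in a maximal $b^H$-Brauer pair $(P,f_P)$. The abelian group $P\cap\hat S$ centralizes $R$. So it lies in a defect group of $f$, and hence in one of $b$. The claim follows.

Now fix $e>1$, and sum \eqref{triples} over the blocks with $e(B)=e$. This gives $|Z|$ times the coefficient of $e^s$ in $\zeta^*(H/Z,\alpha)$. Sort the triples according to $R=Q\cap\hat S$, which is nontrivial by the first claim. Since $T\le\NB_H(R)$, the triples of $H$ with a given $R$ are the same as those of $\NB_H(R)$ with that $R$. By the second claim, the value of $e$ can be read off in $\NB_H(R)$. So the contribution of $R$ depends only on $H\cap\NB_{\hat X}(R)$, and $\varphi^*(X,\alpha)$ is constant by Lemma~\ref{weisner}. Finally, $\varphi^*(X,\alpha)(0)=\varphi(X,\alpha)(0)=0$.
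\end{proof}

We also recall the Dade--Glauberman--Nagao correspondence (see \cite{D80}, \cite{T}, \cite[Section~4]{NT} and \cite{MRR}). Let $K\le J$ be normal subgroups of a group $L$ such that $J/K$ is a $p$-group. A $J$-invariant $\theta\in\Irr(K)$ of $p$-defect zero lies under a unique block of $J$, whose defect groups are complements to $K$ in $J$. For each complement $D$, there is an $\NB_L(D)$-equivariant bijection $\theta\mapsto\theta^*$ from the characters with defect group $D$ onto the $p$-defect zero characters of $\CB_K(D)$. It preserves the underlying characters of central $p'$-subgroups. If $\theta$ is $L$-invariant, then $L=K\NB_L(D)$, and the Clifford classes of $\theta$ and $\theta^*$ in $M(L/K)$ have the same $p'$-part.

\begin{lem}\label{constant}
Let $\pi=\{p\}$, and let $X$ be almost simple with socle $S$ and $Y=X/S\in\XC$. If $\xi\in H_2(Y)$ is admissible and has $p'$-order, then $\nu_\xi(X,\alpha)^\circ=0$ for all $\alpha\in M(X)$.
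\end{lem}

\begin{proof}
Choose $\alpha$ with values in the roots of unity, and let $L$ be a supplement. Reduction modulo $p$ identifies the $\theta\in\Irr(L\cap S,\alpha)$ such that $d(\theta)=1$ with the simple projective modules of the twisted group algebra over $\overline{\mathbb F}_p$. This respects the action of $L$, and the $p'$-part of $\beta_\theta$ is the Clifford class of the module. So $F_\xi(L,\alpha)^\circ$ depends only on $\alpha_{p'}$, and we may assume that $\alpha$ has $p'$-order.

If $\OO_p(Y)=1$, then $Y$ and $M(Y)$ are $p'$-groups, and $\varphi_\xi(Y)$ is a nonzero constant. In this case we are done by \eqref{prod} and Lemma~\ref{weights}(a).

Suppose that $J/S=\OO_p(Y)>1$. We apply the correspondence above to the normal subgroups $K=L\cap S$ and $L\cap J$ of $L$, working in a central extension by a $p'$-group which realizes $\alpha$. An $L$-invariant $\theta$ with defect group $D$ has exactly $|K:\CB_K(D)|$ defect groups, and $\NB_L(D)\cap S=\CB_K(D)$. Therefore
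\[F_\xi(L,\alpha)^\circ=\sum_DF_\xi(\NB_L(D),\alpha)^\circ,\]
where $D$ runs over the complements to $S$ in $J$ such that $D\le L$ and $\NB_L(D)$ is a supplement. If we set $F_\xi=0$ on the subgroups which are not supplements, this holds for all $L\le X$. The contribution of $D$ depends only on $L\cap\NB_X(D)$, and $\NB_X(D)<X$. Now apply Lemma~\ref{weisner}.
\end{proof}

\begin{proof}[Proof of Theorem~A]
By Lemma~\ref{basic}(b), it suffices to show that $G$ has no critical section $X$. By Theorem~\ref{critical}, such an $X$ is almost simple, with socle $S$ say, and $Y=X/S\in\XC$. Since $S$ is a section of a composition factor of $G$, and is neither a $\pi$-group nor a $\pi'$-group, exactly one prime $p\in\pi$ divides $|S|$, and a Sylow $p$-subgroup $P$ of $S$ is abelian. Dade's projective conjecture holds for the O'Nan group (see \cite[Theorem~9.2]{Sp}). So $(X,p)\ne(\mathrm{O'N},3)$ by Lemma~\ref{basic}(c). By Corollary~\ref{cancel}, we reach a contradiction if we show that $\nu=\nu_\xi(X,\alpha)$ vanishes for all $\alpha$ and all admissible $\xi$. For this purpose we may assume that $\pi=\{p\}$, by Lemma~\ref{oneprime}.

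We use \cite{W} for $p=2$, and the lists of outer automorphism groups and Schur multipliers in \cite[Sections~2.5, 6.1 and~6.3]{GLS}. Since $P$ is abelian, $p$ divides $|O||M(S)|$ only in the following cases:
\begin{enumerate}[(1)]
\item $p=2$ and $S=\PSL_2(q)$ with $q\equiv\pm3\pmod 8$;
\item $p=3$ and $S$ is one of $\mathsf A_7$, $\mathsf A_6$, $\mathrm M_{22}$, $\mathrm{O'N}$;
\item $p=3$, and $S=\PSL_3(q)$ with $(q-1)_3=3$ or $S=\PSU_3(q)$ with $(q+1)_3=3$.
\end{enumerate}
(For $p\ge5$ the only candidates are $\PSL_m(q)$ and $\PSU_m(q)$ with $p\mid\gcd(m,q\mp1)$, and their Sylow $p$-subgroups are nonabelian.) In these cases $|\Out(S)|_p\le p$, we have $|P|=p^2$ unless $S=\mathrm{O'N}$, and $\Out(S)$ is abelian except in (3). In all other cases $\OO_p(Y)\cap O=1$. Since $Y'\le\OO_p(Y)\cap O$, we conclude that $\OO_p(Y)$ is always cyclic, and that $Y$ is abelian except possibly in (3). In particular, $M(Y)$ is a $p'$-group. It follows that $\nu^\circ=0$ by Lemma~\ref{constant}, and that restriction embeds $M(X)_p$ into the group of $X$-fixed points of $M(S)$.

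Assume first that $Y$ is abelian. Then $Y$ is generated by two elements and $\xi$ generates $H_2(Y)$. So $\varphi_\xi(Y)(0)\ne0$ by \eqref{torus}. If $\alpha$ has $p'$-order, then $\nu=0$ by \eqref{prodstar} and Lemma~\ref{weights}(b). Otherwise $\alpha$ is nontrivial on $P$, and we are in one of the cases (1)--(3). The outer automorphism of $\mathrm{O'N}$ inverts its multiplier, so $S\ne\mathrm{O'N}$ and $|P|=p^2$. As all $\alpha$-projective characters of $P$ have degree divisible by $p$, no subgroup of $S$ has an irreducible $\alpha$-projective character $\theta$ with $d(\theta)=p^2$. Thus $\nu$ is a scalar multiple of $p^s$. But $\nu(0)=0$ by \eqref{prod} and Lemma~\ref{basic}(a). Hence $\nu=0$.

Assume now that $Y$ is nonabelian, so we are in case (3). Then $Y$ acts nontrivially on the group $\OO_3(Y)$ of diagonal automorphisms, which is isomorphic to $M(S)_3$ as a $Y$-module. Hence $M(X)$ is a $3'$-group. Also $|X|_3=27$. For $e\in\{3,27\}$, $H\le X$ and any $\delta\in M(X)$, we have
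\[|H|k_e(H,\delta)=\sum_{D\le H,\ |D|=e}|\NB_H(D)|k_e(\NB_H(D),\delta).\]
For $e=3$ this is Brauer's theory: the characters of defect one are those in blocks of defect one, and such a block has as many characters as its Brauer correspondent. For $e=27$ it is the McKay equality over a character of a central $p'$-subgroup, which holds for all groups by \cite{IMN} and \cite{CS}. By Lemma~\ref{weisner} and \eqref{prod}, the coefficients of $3^s$ and $27^s$ in $\nu\,\varphi_\xi(Y)$ vanish. By Lemma~\ref{nonzero} and \eqref{torus}, $\varphi_\xi(Y)=c(3^s-1)$ with $c>0$. If we write $\nu=a_33^s+a_99^s$, then these two coefficients are $-ca_3$ and $ca_9$. So $\nu=0$ in this case too.
\end{proof}

It remains to treat composition factors with arbitrary Sylow subgroups.

\begin{proof}[Proof of Theorem~C]
The hypothesis on composition factors passes to sections. In (b), a critical section $X$ would satisfy the assumptions of Lemma~\ref{oneprime} for some $p\in\pi$. By Theorem~B, $X$ is null with respect to $\{p\}$. By Corollary~\ref{cancel} and Lemma~\ref{oneprime}, it is then null with respect to $\pi$, a contradiction. So (b) follows from Lemma~\ref{basic}(b).

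For (a), we claim that $\varphi(G,\alpha)^\circ=0$ for all $\alpha$ if $G\notin\XC$. Let $G$ be a counterexample of least order. Taking constant terms in \eqref{prod}, we see that all proper quotients of $G$ lie in $\XC$. Since $G$ is not null, the first paragraph of the proof of Theorem~\ref{critical} shows that $G$ has a unique minimal normal subgroup $N$. By Theorem~B, $G$ is not $\pi$-separable. So $N=S^n$, where $S$ is nonabelian simple and exactly one prime in $\pi$ divides $|S|$. Let $Y=G/N$. By \eqref{prod}, it suffices to show that $\nu_\xi(G,\alpha)^\circ=0$ whenever $\varphi_\xi(Y)^\circ\ne0$.

Such a $\xi$ is admissible by Lemma~\ref{nonzero}. Only $\pi'$-subgroups of $Y$ contribute to $\varphi(Y,\gamma)^\circ$, so this number depends only on $\gamma_{\pi'}$. Hence $\xi$ has $\pi'$-order. Then $\xi'$ is admissible and of $\pi'$-order as well. By Lemmas~\ref{oneprime} and~\ref{constant}, the right side in Lemma~\ref{wreath} has constant term zero. For the proper supplements $L$ on the left side we have $L\notin\XC$, and so $\nu_\xi(L,\alpha)^\circ=0$ by minimality and \eqref{prod}. Thus $\nu_\xi(G,\alpha)^\circ=0$, and the claim is proved.

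Now let $H\le G$ with $\OO_\pi(H)=1$. If $H\in\XC$, then $\varphi(H,\alpha)$ is constant. Otherwise $\varphi(H,\alpha)^\circ=0=\varphi(H,\alpha)(0)$, by the claim and Lemma~\ref{basic}(a). Therefore the value of \eqref{marks} at $s=0$ equals its constant term. For a nontrivial chain we have $1<P_1\le\OO_\pi(G_C)$, so this constant term is $|G|k_1(G,\alpha)$.
\end{proof}

If $G$ satisfies the conditions of Theorem~B, for instance if $G$ is as in Theorem~A, then for all $d\ge1$ we obtain the formula
\[k_d(G,\alpha)=\sum_{\substack{K\le H\le G\\ H\in\XC}}\frac{\mu(K,H)}{|G:K|}\,k_d(K,\alpha).\]
No group can be removed from $\XC$ in Theorem~B(iii), even for $\alpha=1$. Indeed, a group $H\in\XC$ splits over $\OO_\pi(H)$, so admissible classes exist, and $|M(H)|\varphi(H,1)=\sum_\xi\varphi_\xi(H)\ne0$ by Lemma~\ref{nonzero}.

\medskip

We do not know which almost simple groups are $\pi$-Dade groups when the order of the socle is divisible by several primes in $\pi$.

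\end{document}
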